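\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\haus}{\mathcal H}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Summability of the transport density to the boundary]
{Summability of the transport density to the boundary\\ via a monotonicity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a mass $f$ in a bounded domain $\Omega$ be moved to the nearest points of $\partial\Omega$, and let $\sigma$ be the resulting transport density. Dweik and Santambrogio proved that $\|\sigma\|_{L^p}\leq C\|f\|_{L^p}$ for all $1\leq p\leq\infty$ when $\Omega$ satisfies a uniform exterior ball condition. We give a short elementary proof of their theorem, with an explicit constant. The map sending each point to the center of the exterior ball that it faces is monotone, and the estimate follows from this fact and H\"older's inequality. No approximation or Jacobian computation is involved. The same argument yields the best constant for $p=\infty$, which is attained on annuli.
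\end{abstract}
\maketitle

\section{Introduction}

The \emph{transport density} of a Monge problem with cost $|x-y|$ records how much mass travels through each region of space. It appears in the construction of optimal maps by Evans and Gangbo \cite{EvaGan}, in shape optimization \cite{BouBut,ButOudVel} and in models of sandpiles \cite{CanCar}. In several of these applications a mass $f\geq0$ may leave a bounded domain $\Omega\subset\R^d$ at any point of the boundary. Each particle then goes to its projection $P(x)$ on $\partial\Omega$, and the transport density $\sigma$, paired with $u=\dist(\cdot,\partial\Omega)$, solves
\[
\begin{cases}
-\nabla\cdot(\sigma\nabla u)=f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,\\
|\nabla u|\leq1&\text{in }\Omega,\\
|\nabla u|=1&\sigma\text{-a.e.}
\end{cases}
\]

The transport density between two $L^p$ measures is in $L^p$, by the work of De Pascale, Evans and Pratelli \cite{DePPra1,DePEvaPra,DePPra2} and of Santambrogio \cite{San09}. This does not apply here, because the target $P_\#f$ is singular. Dweik and Santambrogio \cite{DweSan} showed that nevertheless
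\begin{equation}\label{goal}
\|\sigma\|_{L^p(\Omega)}\leq C(d,r,\diam\Omega)\,\|f\|_{L^p(\Omega)},\qquad 1\leq p\leq\infty,
\end{equation}
whenever $\Omega$ has exterior balls of radius $r$. For domains bounded by finitely many pieces of spheres, they reflect $f$ across the boundary, bound the Jacobian of the reflection, prove its optimality and apply the theorem on two $L^p$ measures. General domains are reached by approximation and stability of transport densities. Dweik \cite{Dwe18} extended \eqref{goal} to problems with boundary costs, combining a Jacobian bound for $(1-t)\mathrm{id}+tP$ near the boundary, a separate interior estimate, interpolation in $p$ and the same approximation of the domain. That paper also treats zero boundary costs directly, through a geometric lemma. A Riemannian version is in \cite{Dwe23}.

The purpose of this note is to prove \eqref{goal} with none of these tools. We prolong the segment $[x,P(x)]$ up to the center $Q(x)$ of the exterior ball at $P(x)$. Among all the centers, $Q(x)$ is a nearest one to $x$, so $Q$ is monotone. Therefore $(1-t)\mathrm{id}+tQ$ shrinks distances at most by the factor $1-t$. This bound degenerates at $t=1$, but every particle has reached $\partial\Omega$ at a time uniformly smaller than $1$. H\"older's inequality then gives \eqref{goal} for all $p$ at once.

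The ingredients have precedents. Moving mass toward the centers of the exterior balls is the idea behind the reflection in \cite{DweSan}, and the alignment of $x$, $P(x)$ and $Q(x)$ is standard (see for instance \cite[Section 2.4]{BozBayMam}). That the interpolants of a monotone map have Lipschitz inverses goes back to Minty \cite{Min}, and is a basic fact in McCann's displacement interpolation \cite{McC}. Bounding $\sigma$ by a time integral of interpolants, each controlled by a power of $1-t$, is the method of \cite{San09}, where the control comes from approximating the target by atomic measures. Our contribution is to notice that these ideas apply directly to $Q$, on the given domain, and suffice for the whole theorem.

Section \ref{prel} fixes the notation and states the two textbook facts that we use. Section \ref{main} contains the proof of \eqref{goal}. Section \ref{sharp}, which is not needed for that proof, determines the optimal constant for $p=\infty$.

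\section{Preliminaries}\label{prel}

Throughout, $\Omega\subset\R^d$ is a nonempty bounded open set and $0\leq f\in L^1(\Omega)$. (For a compact domain one passes to the interior, since mass lying on the boundary does not move.) Balls are open, $|A|$ is the Lebesgue outer measure of $A$, and $p'$ is the exponent conjugate to $p$. We write
\[
\delta(x):=\dist(x,\partial\Omega),\qquad R:=\max_{\overline\Omega}\delta\leq L:=\diam\Omega .
\]

\subsection{About Lipschitz maps}
We use Rademacher's theorem, by which a Lipschitz function on $\R^d$ is differentiable a.e., and the inequality
\begin{equation}\label{lip}
|g(E)|\leq K^d|E|\qquad\text{for every $E\subset\R^d$ and every $K$-Lipschitz map $g:E\to\R^d$.}
\end{equation}
The latter is immediate from the definition of the Hausdorff measure $\haus^d$, which coincides with the Lebesgue outer measure. See \cite[Chapters 2 and 3]{EvaGar}.

\subsection{About the transport to the boundary}
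The points of $\Omega$ where $\delta$ is differentiable form a Borel set $G$ of full measure in $\Omega$. If $y\in\partial\Omega$ is nearest to $x\in G$, then $\delta-|\cdot-y|$ is maximal at $x$, whence $\nabla\delta(x)=(x-y)/\delta(x)$. So the projection is single-valued and Borel on $G$, with $P(x)=x-\delta(x)\nabla\delta(x)$.

The transport density of an optimal plan $\gamma$ is the measure $\sigma(A)=\int\haus^1(A\cap[x,y])\dd\gamma(x,y)$. Any plan from $f$ to $P_\#f$ is concentrated on pairs $(x,y)\in G\times\partial\Omega$. For such pairs $|x-y|\geq\delta(x)$, with equality exactly when $y=P(x)$. Hence $(\mathrm{id},P)_\#f$ is the only optimal plan, and
\begin{equation}\label{defsigma}
\int\varphi\dd\sigma=\int_G f(x)\left(\int_{[x,P(x)]}\varphi\dd\haus^1\right)\mathrm{d}x
\qquad\text{for every Borel function }\varphi\geq0 .
\end{equation}

\section{$L^p$ estimates via monotonicity}\label{main}

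\begin{definition}
The set $\Omega$ satisfies a uniform exterior ball condition of radius $r>0$ if each $y\in\partial\Omega$ admits a point $b$ with $|y-b|=r$ and $B(b,r)\cap\Omega=\emptyset$.
\end{definition}

Assume this condition. For $x\in G$, let $Q(x)$ be such a point $b$ for $y=P(x)$, and put
\[
Q_t(x):=(1-t)x+tQ(x),\qquad 0\leq t<1 .
\]

\begin{proposition}\label{key}
For $x\in G$, the point $P(x)$ lies on $[x,Q(x)]$ and $|x-Q(x)|=r+\delta(x)$. Moreover, for every Borel function $\varphi\geq0$ on $\R^d$, every $q\in[1,\infty]$ and every $t\in[0,1)$,
\begin{equation}\label{comp}
\|\varphi\circ Q_t\|_{L^q(G)}\leq(1-t)^{-d/q}\,\|\varphi\|_{L^q(\R^d)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $x,y\in G$. The ball $B(x,\delta(x))$ lies in $\Omega$, so it does not meet $B(Q(y),r)$. Thus
\begin{equation}\label{nearest}
|x-Q(y)|\geq\delta(x)+r=|x-P(x)|+|P(x)-Q(x)|\geq|x-Q(x)| .
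\end{equation}
Taking $y=x$ forces equality throughout, which is the first claim. In particular $Q=\mathrm{id}-(r+\delta)\nabla\delta$ is Borel. Using \eqref{nearest} for $(x,y)$ and for $(y,x)$, we find
\[
2\,(Q(x)-Q(y))\cdot(x-y)=|x-Q(y)|^2-|x-Q(x)|^2+|y-Q(x)|^2-|y-Q(y)|^2\geq0 .
\]
Consequently $(Q_t(x)-Q_t(y))\cdot(x-y)\geq(1-t)|x-y|^2$, and so
\[
|Q_t(x)-Q_t(y)|\geq(1-t)|x-y| .
\]
Hence $Q_t$ has a $(1-t)^{-1}$-Lipschitz inverse on $Q_t(G)$, and \eqref{lip} gives $|Q_t^{-1}(A)|\leq(1-t)^{-d}|A|$ for every set $A$. Applied to the sets $A=\{\varphi>s\}$, $s>0$, this yields \eqref{comp}.
\end{proof}

\begin{theorem}\label{thm}
Let $\Omega$ satisfy a uniform exterior ball condition of radius $r>0$, and let $0\leq f\in L^p(\Omega)$ with $1\leq p\leq\infty$. Then the transport density $\sigma$ from $f$ to $P_\#f$ belongs to $L^p(\Omega)$, and
\[
\|\sigma\|_{L^p(\Omega)}\leq R\left(1+\frac Rr\right)^{d/p'}\|f\|_{L^p(\Omega)}\leq L\left(1+\frac Lr\right)^{d}\|f\|_{L^p(\Omega)} .
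\]
\end{theorem}

\begin{proof}
Set $\tau:=R/(r+R)<1$. By Proposition \ref{key}, the path $t\mapsto Q_t(x)$ starts from $x$, has speed $r+\delta(x)\leq r+R$, and reaches $P(x)$ at time $\delta(x)/(r+\delta(x))\leq\tau$. For every Borel function $\varphi\geq0$ on $\R^d$, formula \eqref{defsigma}, H\"older's inequality and \eqref{comp} therefore give
\begin{align*}
\int\varphi\dd\sigma&\leq(r+R)\int_0^\tau\!\!\int_G f(x)\,\varphi(Q_t(x))\dd x\dd t\\
&\leq(r+R)\,\tau\,(1-\tau)^{-d/p'}\|f\|_{L^p}\|\varphi\|_{L^{p'}}
=R\left(1+\frac Rr\right)^{d/p'}\|f\|_{L^p}\|\varphi\|_{L^{p'}} .
\end{align*}
Choosing for $\varphi$ the indicator of a null set shows that $\sigma$ is absolutely continuous. The supremum over $\|\varphi\|_{L^{p'}}\leq1$ then gives the bound on its density.
\end{proof}

Two by-products of the argument are worth recording.

\begin{remark}
In a convex domain every $r>0$ is admissible. Letting $r\to\infty$, we obtain $\|\sigma\|_{L^p}\leq R\|f\|_{L^p}$, with a constant independent of $p$ and $d$.
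\end{remark}

\begin{remark}
An exterior measure with the properties of the symmetrized measure of \cite{DweSan} is also available without approximation. Fix $t\in(\tau,1)$ and let $f^-:=(Q_t)_\#f$. By \eqref{comp} and duality, $\|f^-\|_{L^p}\leq(1-t)^{-d/p'}\|f\|_{L^p}$. By \eqref{nearest}, the $1$-Lipschitz function $u:=\dist(\cdot,Q(G))$ satisfies $u(x)-u(Q_t(x))=|x-Q_t(x)|$ on $G$, so $Q_t$ is optimal from $f$ to $f^-$. Beyond $P(x)$, the segment $[x,Q_t(x)]$ lies in $B(Q(x),r)$. Hence $f^-$ is concentrated outside $\Omega$, and the transport density of $(\mathrm{id},Q_t)_\#f$ restricts to $\sigma$ on $\Omega$.
\end{remark}

\section{Annuli give the largest $L^\infty$ constant}\label{sharp}

The proof of Theorem \ref{thm} replaces the speed and the arrival time of each particle by their largest values. Keeping track of them gives an optimal pointwise estimate. For smooth domains and continuous $f$, this estimate can also be read off the representation of $\sigma$ in terms of the curvatures of $\partial\Omega$, see \cite{CanCar,CanCarCraGio}.

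\begin{proposition}\label{pointwise}
Let $\Omega$ satisfy a uniform exterior ball condition of radius $r>0$, let $0\leq f\in L^\infty(\Omega)$, and set $\rho:=r+\delta$. Then, a.e.\ in $\Omega$,
\begin{equation}\label{best}
\sigma\leq\frac{(r+R)^d-\rho^d}{d\,\rho^{d-1}}\,\|f\|_{L^\infty}\leq\frac{(r+R)^d-r^d}{d\,r^{d-1}}\,\|f\|_{L^\infty}.
\end{equation}
\end{proposition}

\begin{proof}
If $z=Q_t(x)$ belongs to $[x,P(x)]$, then $\delta(z)=\delta(x)-|x-z|$, which means that $\rho(z)=(1-t)\rho(x)$. In particular $\rho(z)\leq(1-t)(r+R)$. Given a Borel function $\varphi\geq0$ vanishing outside $\Omega$, define
\[
\varphi_t:=\frac{\varphi\,\rho}{1-t}\,\mathbf 1_{\{\rho\leq(1-t)(r+R)\}} .
\]
Since $t\mapsto Q_t(x)$ has speed $\rho(x)$, we have $\int_{[x,P(x)]}\varphi\dd\haus^1\leq\int_0^1\varphi_t(Q_t(x))\dd t$. By \eqref{defsigma} and \eqref{comp} with $q=1$,
\[
\int\varphi\dd\sigma\leq\|f\|_{L^\infty}\int_0^1\frac{\|\varphi_t\|_{L^1}}{(1-t)^d}\dd t
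=\|f\|_{L^\infty}\int_\Omega\varphi(z)\,\rho(z)\int_0^{1-\frac{\rho(z)}{r+R}}\frac{\mathrm{d}t}{(1-t)^{d+1}}\dd z .
\]
The inner integral equals $\frac1d\big((r+R)^d\rho(z)^{-d}-1\big)$, which proves the first inequality. The second follows from $\rho\geq r$.
\end{proof}

Now let $d\geq2$ and take $f=1$ on the annulus $\Omega=\{r<|x|<r+2R\}$, which has exterior balls of radius $r$ and satisfies $\max\delta=R$. On the inner half $\{r<|x|<r+R\}$ we have $P(x)=rx/|x|$ and $\rho(x)=|x|$, while the mass in the outer half moves outward. Writing \eqref{defsigma} in polar coordinates, we get
\[
\sigma(z)=\frac1{|z|^{d-1}}\int_{|z|}^{r+R}s^{d-1}\dd s=\frac{(r+R)^d-|z|^d}{d\,|z|^{d-1}}\qquad\text{for }r<|z|<r+R .
\]
The first inequality in \eqref{best} is thus an equality on the inner half, and the last constant in \eqref{best} equals $\|\sigma\|_{L^\infty}$. It is therefore the best constant depending only on $d$, $r$ and $R$. Finally, if $r\to0$ with $R$ fixed, Fatou's lemma shows that $\|\sigma\|_{L^p}\to\infty$ for every $p\geq d/(d-1)$. For these exponents the dependence on $r$ in Theorem \ref{thm} cannot be removed.

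\end{document}
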